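\documentclass{amsart}
\usepackage{amssymb}

\title{Bender-Knuth Involutions for the Alcove Model of Kac-Moody Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\begin{abstract}
Lenart and Postnikov proved that, for any symmetrizable Kac-Moody algebra and any $\lambda$-chain, the admissible subsets form a semiperfect crystal whose generating function is the irreducible character of highest weight $\lambda$. We give a short proof of this theorem. To an admissible subset and a simple root we attach a word in the letters $+,0,-$, and we show that its signs can be changed freely as long as no factor $-+$ appears. The character formula and the Littlewood-Richardson rule then follow from one involution of Bender-Knuth type. The crystal axioms become statements about the partial sums of a word.
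\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

The alcove model of Lenart and Postnikov expresses an irreducible character as a sum over certain saturated chains in the Bruhat order. It first appeared in \cite{LP1} for semisimple Lie algebras, where it came from the Yang-Baxter equation and a Chevalley formula in equivariant $K$-theory. In \cite{LP2} it was extended to symmetrizable Kac-Moody algebras, with alcove paths replaced by $\lambda$-chains. The proof there develops a calculus of folded chains of roots, builds root operators from it, verifies Stembridge's axioms, and finally applies his theorem on admissible systems \cite{St1}.

Several other approaches cover special cases. In finite type one can use LS-galleries \cite{GL}, the affine Hecke algebra \cite{Ra}, or Yang-Baxter moves between $\lambda$-chains \cite{Le}; see \cite{Wa} for a recent comparison of alcove walks with galleries. In Kac-Moody type, the lexicographic $\lambda$-chain can be treated through a bijection with Lakshmibai-Seshadri paths \cite{LP2,LSh}, to which Littelmann's theory \cite{Li1,Li2} applies. For an arbitrary $\lambda$-chain in infinite type, we know of no proof other than the original one.

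The purpose of this paper is to give a simpler proof in full generality. It rests on one observation, Proposition~\ref{flip}: from the point of view of a single simple root, an admissible subset looks like a list of independent tableau rows $+\cdots+\,-\cdots-$. So the involution of Bender and Knuth \cite{BK}, which exchanges the numbers of the two letters in each row, acts on admissible subsets. The character formula follows at once, without root operators, timing patterns, or the theory of admissible systems. The same proposition gives the crystal structure, because a root operator changes a single letter. We never need to follow affine hyperplanes through a sequence of foldings, as is done in the main technical result \cite[Proposition~5.3]{LP2}. Beyond the basic theory of root systems, we quote only the Weyl-Kac formula and two textbook facts on Coxeter groups.

Some ingredients are borrowed. The cancellation in Section~\ref{sec:bk} follows Stembridge's proof of the classical Littlewood-Richardson rule \cite{St2}; related arguments are in \cite{Ga,Li2,RS,St1}. Donnelly \cite[Section~8]{Do} obtained Weyl characters of finite type from colored posets whose one-color components are products of chains, which is the kind of structure that our rows provide. Lemmas~\ref{weight}, \ref{finite}, and \ref{word} recast facts from Sections~5 and~6 of \cite{LP2}, and are proved here from scratch. The root operators and the timing pattern are those of \cite{LP2}. What we believe to be new is Proposition~\ref{flip} and the resulting involutions on admissible subsets.

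\medskip
We now state the theorem. Let $\Phi^+$ be the set of positive real roots of a complex symmetrizable Kac-Moody algebra, let $W$ be its Weyl group, and let $\lambda$ be a dominant integral weight. Consider a family $\{\beta_i\}_{i\in I}$ in $\Phi^+$ indexed by a totally ordered set $I$, whose elements we call \emph{positions}. For $\alpha\in\Phi^+$, put
\[N_i(\alpha):=\#\{j<i\mid\beta_j=\alpha\}\,,\qquad N_i(-\alpha):=1-N_i(\alpha)\,.\]
The family is a \emph{$\lambda$-chain} if it has the following two properties.
\begin{enumerate}
\item[(L1)] Each $\alpha\in\Phi^+$ occurs exactly $\langle\lambda,\alpha^\vee\rangle$ times.
\item[(L2)] If $\beta=\beta_i$, and the roots $\alpha\ne\pm\beta$ and $\gamma$ satisfy $\gamma^\vee=\alpha^\vee+k\beta^\vee$ with $k\in\Z$, then $N_i(\gamma)=N_i(\alpha)+kN_i(\beta)$.
\end{enumerate}
Nothing is assumed about the order type of $I$. Let $r_i:=s_{\beta_i}$, and let $\widehat r_i$ be the affine reflection $x\mapsto r_i(x)+N_i(\beta_i)\beta_i$. The \emph{weight} of a finite set $J=\{j_1<\dots<j_m\}\subseteq I$ is
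\[\mu(J):=\widehat r_{j_1}\cdots\widehat r_{j_m}(\lambda)\,.\]
The set $J$ is \emph{admissible} if
\[1\lessdot r_{j_1}\lessdot r_{j_1}r_{j_2}\lessdot\dots\lessdot r_{j_1}\cdots r_{j_m}\,,\]
where $\lessdot$ is the covering relation of the Bruhat order. We write $\A$ for the set of admissible subsets.

\begin{theorem}[{\cite[Theorems 1.2 and 8.2]{LP2}}]\label{main}
Let $\lambda$ be a dominant integral weight, and fix any $\lambda$-chain.
\begin{enumerate}
\item The character of the irreducible module of highest weight $\lambda$ is
\[\chi(\lambda)=\sum_{J\in\A}e^{\mu(J)}\,.\]
\item The root operators, recalled in Section~{\rm\ref{sec:root}}, make $\A$ a semiperfect crystal.
\end{enumerate}
\end{theorem}

The paper is organized as follows. Sections~\ref{sec:prelim} and~\ref{sec:crystals} contain notation and definitions. In Section~\ref{sec:weights}, we compute weights by counting roots. In Section~\ref{sec:words}, we introduce the words of an admissible subset and prove the key proposition. Part (1) of the theorem is proved in Section~\ref{sec:bk}, together with the Littlewood-Richardson rule. Part (2) is proved in Section~\ref{sec:root}. The last two sections do not depend on each other.

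\section{Preliminaries}\label{sec:prelim}

Our setting is that of \cite{LP2,St1}; see \cite{Kac} for background. The real roots $\Phi=\Phi^+\sqcup-\Phi^+$ lie in a real vector space $V$ with a nondegenerate symmetric form $\langle\,\cdot\,,\,\cdot\,\rangle$. For a root $\alpha$, we write $\sgn(\alpha)=\pm1$ for its sign, $\alpha^\vee:=2\alpha/\langle\alpha,\alpha\rangle$ for its coroot, and $s_\alpha(x):=x-\langle x,\alpha^\vee\rangle\alpha$ for its reflection. The simple roots are $\alpha_1,\dots,\alpha_r$, and $s_p:=s_{\alpha_p}$. If $\ell$ is the length function of $W$, then $u\lessdot v$ means that $u^{-1}v$ is a reflection and $\ell(v)=\ell(u)+1$. Put
\[\sigma_p(w):=\ell(s_pw)-\ell(w)\in\{1,-1\}\,.\]
We use the following two facts.
\begin{enumerate}
\item[(W1)] For $\beta\in\Phi^+$, we have $\ell(ws_\beta)>\ell(w)$ if and only if $w(\beta)>0$ \cite[Proposition~5.7]{Hu}. In particular, $\sigma_p(w)=\sgn(w^{-1}(\alpha_p))$.
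\item[(W2)] If $u\lessdot v$, $\sigma_p(u)=1$, and $\sigma_p(v)=-1$, then $v=s_pu$. This is the lifting property \cite[Proposition~2.2.7]{BB} in the case of a covering relation.
\end{enumerate}

Let $\Lambda$ be the set of $x\in V$ for which all $\langle x,\alpha_p^\vee\rangle$ are integers, and let $\Lambda^+$ be the subset where these integers are nonnegative. Choose $\rho\in\Lambda^+$ with $\langle\rho,\alpha_p^\vee\rangle=1$ for all $p$, and a linear form $\hgt$ on $V$ with $\hgt(\alpha_p)=1$ for all $p$. Characters lie in the ring $R$ of formal sums $\sum_{x\in\Lambda}c_xe^x$, with $c_x\in\Z$, that have finitely many nonzero terms above any given height. For $\xi\in\rho+\Lambda^+$, the weights $w(\xi)$ are distinct, and
\[\varDelta(\xi):=\sum_{w\in W}(-1)^{\ell(w)}e^{w(\xi)}\]
is an invertible element of $R$. The Weyl-Kac formula \cite[Theorem~10.4]{Kac} states that the irreducible module of highest weight $\nu\in\Lambda^+$ has character
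\[\chi(\nu)=\varDelta(\nu+\rho)/\varDelta(\rho)\,.\]

\section{Crystals}\label{sec:crystals}

The following definition, from \cite[Section~3]{LP2} and \cite{St1}, is needed only in Section~\ref{sec:root}. Let $X$ be a set with a map $\mu:X\to\Lambda$, integers $\delta(x,p)$, and partial maps $F_p:X\to X$, for $p=1,\dots,r$. (In \cite{LP2}, the integers $\delta(x,p)$ are recorded as the pairings of a weight $\delta(x)$ with the simple coroots.) Put $\varepsilon(x,p):=\langle\mu(x),\alpha_p^\vee\rangle-\delta(x,p)$, and write $y\succeq_px$ if $x=F_p^k(y)$ for some $k\ge0$.

\begin{definition}
These data form a \emph{semiperfect crystal} if the following hold.
\begin{enumerate}
\item[(A1)] $\delta(x,p)\le0\le\varepsilon(x,p)$.
\item[(A2)] $F_p$ maps its domain $\{x\mid\varepsilon(x,p)>0\}$ bijectively onto $\{x\mid\delta(x,p)<0\}$. Its inverse is called $E_p$.
\item[(A3)] $\mu(F_p(x))=\mu(x)-\alpha_p$ and $\delta(F_p(x),p)=\delta(x,p)-1$.
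\item[(A4)] There is a \emph{coherent timing pattern}. This assigns an element $t(x,p)$ of a totally ordered set to each pair with $\delta(x,p)<0$, in such a way that, whenever $\delta(x,p)<0<\varepsilon(x,p)$:
\begin{enumerate}
\item[(a)] $t(F_p(x),p)\le t(x,p)$;
\item[(b)] for $q\ne p$, $k<0$, and $t\ge t(x,p)$, some $y\succeq_qx$ satisfies $\delta(y,q)=k$ and $t(y,q)=t$ if and only if some $y\succeq_qF_p(x)$ does.
\end{enumerate}
\item[(A5)] $X$ has a maximum for the partial order generated by $\succeq_1,\dots,\succeq_r$.
\end{enumerate}
\end{definition}

\section{$\lambda$-Chains and Weights}\label{sec:weights}

From now on the $\lambda$-chain is fixed, and $\infty$ denotes an element larger than all positions. For a finite set $J\subseteq I$ and $i\in I$, put
\[u_i:=\prod_{j\in J,\ j<i}r_j\,,\qquad v_i:=\prod_{j\in J,\ j\le i}r_j\,,\qquad u_\infty:=\prod_{j\in J}r_j\,,\qquad\gamma_i:=u_i(\beta_i)\,,\]
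where the indices in each product increase from left to right. The $u_i$ take finitely many values, so by (L1) each root occurs finitely often among the $\gamma_i$. For roots $\gamma$ and $\alpha$, let $[\gamma:\alpha]$ be $\pm1$ if $\gamma=\pm\alpha$, and $0$ otherwise.

The next lemma is the only place where (L2) is used. It is a form of \cite[Proposition~5.5]{LP2}; allowing $\alpha$ to have either sign shortens the induction.

\begin{lemma}\label{weight}
For every finite set $J\subseteq I$ and every root $\alpha$, we have
\[\langle\mu(J),\alpha^\vee\rangle=\frac{\sgn(u_\infty^{-1}(\alpha))-\sgn(\alpha)}2+\sum_{i\in I\setminus J}[\gamma_i:\alpha]\,.\]
\end{lemma}

\begin{proof}
Call the right-hand side $f(J,\alpha)$, and use induction on $\#J$. Both sides are odd in $\alpha$, so it is enough to treat $\alpha>0$. For $J=\emptyset$, the identity is (L1). Otherwise, put $j:=\min J$, $\beta:=\beta_j$, $J':=J\setminus\{j\}$, and $\alpha':=s_\beta(\alpha)$. Since $\mu(J)=\widehat r_j(\mu(J'))$, we have
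\begin{equation}\label{lhs}
\langle\mu(J),\alpha^\vee\rangle-\langle\mu(J'),(\alpha')^\vee\rangle=\langle\beta,\alpha^\vee\rangle N_j(\beta)\,.
\end{equation}
For $j<i\le\infty$, passing from $J'$ to $J$ multiplies $u_i$ on the left by $s_\beta$. So the terms with these indices are the same in $f(J,\alpha)$ and $f(J',\alpha')$. For $i\le j$, we have $\gamma_i=\beta_i$ for both sets. Moreover, for a root $\eta$ of either sign,
\[-\tfrac12\sgn(\eta)+\sum_{i<j}[\beta_i:\eta]=N_j(\eta)-\tfrac12\,.\]
Hence
\begin{equation}\label{rhs}
f(J,\alpha)-f(J',\alpha')=N_j(\alpha)-N_j(\alpha')-[\beta:\alpha']\,.
\end{equation}
If $\alpha\ne\beta$, then $[\beta:\alpha']=0$ and $(\alpha')^\vee=\alpha^\vee-\langle\beta,\alpha^\vee\rangle\beta^\vee$, so (\ref{lhs}) and (\ref{rhs}) agree by (L2). If $\alpha=\beta$, then both equal $2N_j(\beta)$.
\end{proof}

\begin{lemma}\label{finite}
For $J\in\A$, we have $\hgt(\mu(J))\le\hgt(\lambda)-\#J$. Consequently, $G:=\sum_{J\in\A}e^{\mu(J)}$ is a well-defined element of $R$.
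\end{lemma}

\begin{proof}
If $j=\max J$, then $J\setminus\{j\}$ is admissible, and
\[\mu(J\setminus\{j\})-\mu(J)=u_j(\lambda-\widehat r_j(\lambda))=\bigl(\langle\lambda,\beta_j^\vee\rangle-N_j(\beta_j)\bigr)\gamma_j\,.\]
The coefficient is a positive integer by (L1), and $\gamma_j>0$ by (W1). The inequality follows by induction. There are finitely many admissible subsets of each size, because $W$ has finitely many elements of each length and each root occurs finitely often in the $\lambda$-chain.
\end{proof}

\section{Admissible Subsets and Their Words}\label{sec:words}

Let $J\subseteq I$ be finite. We say that a position $i$ has \emph{color} $p$ if $\gamma_i=\pm\alpha_p$. Equivalent conditions are $v_i(\beta_i)=\pm\alpha_p$ and
\begin{equation}\label{color}
u_ir_i=s_pu_i\,.
\end{equation}
A position has at most one color, and only finitely many positions have one.

Fix $p$, let $i_1<\dots<i_n$ be the positions of color $p$, and put $i_{n+1}:=\infty$. These positions cut the sequence of partial products of $J$ into \emph{segments} $S_0,\dots,S_n$. For $a\ge1$, the segment $S_a$ is the finite sequence in $W$ that leads from $v_{i_a}$ to $u_{i_{a+1}}$ by successive right multiplication by the $r_j$ with $j\in J$ and $i_a<j<i_{a+1}$. In the same way, $S_0$ leads from $1$ to $u_{i_1}$. A segment may consist of a single element.

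Now suppose that $J$ is admissible. Each step inside a segment is a covering relation, and by (\ref{color}) it is not left multiplication by $s_p$. So (W2) shows that
\begin{equation}\label{monotone}
\text{$\sigma_p$ is weakly increasing along each segment.}
\end{equation}
In particular, $\sigma_p=1$ on all of $S_0$.

\begin{definition}
The \emph{$p$-word} of $J\in\A$ is $d=d_1\cdots d_n$, where
\[d_a:=\tfrac12\bigl(\sigma_p(v_{i_a})+\sigma_p(u_{i_{a+1}})\bigr)\in\{1,0,-1\}\,.\]
We call $d_a$ the \emph{letter} at the position $i_a$, and we abbreviate $\pm1$ to $\pm$. A \emph{valley} in a word is a pair of adjacent letters $-+$.
\end{definition}

By (\ref{monotone}), the function $\sigma_p$ is constant on $S_a$, with value $d_a$, if $d_a\ne0$. It rises from $-1$ to $1$ on $S_a$ if $d_a=0$. We define the \emph{partial sums} and the \emph{tail sums} of the word by
\[h_a:=d_1+\dots+d_a\quad(0\le a\le n)\,,\qquad\tau(i_a):=d_a+\dots+d_n\quad(1\le a\le n+1)\,,\]
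so that $h_0=\tau(\infty)=0$. Finally, we put
\[\varepsilon(J,p):=\max_ah_a\,,\qquad\delta(J,p):=\min_a\tau(i_a)=h_n-\varepsilon(J,p)\,.\]

\begin{lemma}\label{word}
Let $J$ be admissible.
\begin{enumerate}
\item The $p$-word of $J$ has no valley.
\item We have $\langle\mu(J),\alpha_p^\vee\rangle=h_n$.
\item If $k$ is an integer with $\delta(J,p)\le k<0$, let $t_k(J,p)$ be the last position of color $p$ whose tail sum is at most $k$. This position has tail sum $k$ and letter $-$.
\item We have $\delta(J,p)=0$ for all $p$ if and only if $J=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (\ref{color}), the element $v_{i_a}$ equals $s_pu_{i_a}$ if $i_a\in J$, and $u_{i_a}$ otherwise. A valley $d_{a-1}d_a$ would give $\sigma_p(u_{i_a})=-1$ and $\sigma_p(v_{i_a})=1$. Then $v_{i_a}=s_pu_{i_a}$ would be shorter than $u_{i_a}$, contrary to admissibility.

(2) By (W1), we have $\sigma_p(u_{i_b})=\sgn(\gamma_{i_b})$ for $b\le n$. So $\frac12(\sigma_p(u_{i_b})+\sigma_p(v_{i_b}))$ is $0$ if $i_b\in J$, and is $\sgn(\gamma_{i_b})$ otherwise. Regrouping the terms of $h_{a-1}$, and using $\sigma_p(u_{i_1})=1$, we obtain
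\begin{equation}\label{level}
h_{a-1}=\frac{\sigma_p(u_{i_a})-1}2+\sum_{b<a,\ i_b\notin J}\sgn(\gamma_{i_b})\qquad(1\le a\le n+1)\,.
\end{equation}
For $a=n+1$, the right-hand side is $\langle\mu(J),\alpha_p^\vee\rangle$ by Lemma~\ref{weight}.

(3) If $t_k(J,p)=i_a$, then $\tau(i_a)\le k<\tau(i_{a+1})=\tau(i_a)-d_a$. This forces $d_a=-1$ and $\tau(i_a)=k$.

(4) All letters of $\emptyset$ are $+$. If $J\ne\emptyset$, then $u_\infty\ne1$, so $\sigma_p(u_\infty)=-1$ for some $p$. For this $p$, property (\ref{monotone}) gives $n\ge1$ and $d_n=-1$.
\end{proof}

The key fact is that Lemma~\ref{word}~(1) is the only constraint on the signs. To \emph{toggle} a position means to remove it from $J$ if it is present, and to add it otherwise; toggling $\infty$ has no effect. Given $B\subseteq\{a\mid d_a\ne0\}$, let $d^B$ be the word obtained from $d$ by negating $d_a$ for each $a\in B$. Let $J^B$ be obtained from $J$ by toggling both $i_a$ and $i_{a+1}$ for each $a\in B$ in turn.

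\begin{proposition}\label{flip}
Let $J$ be admissible with $p$-word $d$, and assume that $d^B$ has no valley.
\begin{enumerate}
\item The set $J^B$ is admissible, it has the same positions of color $p$ as $J$, and its $p$-word is $d^B$. In particular, $(J^B)^B=J$.
\item We have $\mu(J^B)=\mu(J)-\bigl(\sum_{a\in B}d_a\bigr)\alpha_p$.
\item If $b\le n$ and $B\subseteq\{1,\dots,b-1\}$, then $J$ and $J^B$ have the same colors, letters, and tail sums at all positions $i\ge i_b$, whatever their color.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Consider the effect of toggling one position $i$ of color $p$ in an arbitrary finite set. By (\ref{color}), the elements $v_j$ with $j\ge i$ and $u_j$ with $j>i$ are multiplied on the left by $s_p$, and the others do not change. As $s_p(\alpha_p)=-\alpha_p$, the positions of color $p$ stay the same. It follows that the segments of $J^B$ are $s_pS_a$ for $a\in B$, and $S_a$ for $a\notin B$.

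For $a\in B$, multiplication by $s_p$ changes the length of every element of $S_a$ by the same amount $d_a$. So $s_pS_a$ is again a saturated increasing chain, and $\sigma_p=-d_a$ on it. Thus the segments of $J^B$ are saturated increasing chains that satisfy (\ref{monotone}), and their letters form the word $d^B$.

It remains to check the steps between segments. At a position $i_a\in J^B$, we pass from the last element $u$ of one segment of $J^B$ to the first element $s_pu$ of the next. This is a covering relation $u\lessdot s_pu$ unless $\sigma_p(u)=-1$ and $\sigma_p(s_pu)=1$. In that case, (\ref{monotone}) gives $a>1$, $d^B_{a-1}=-1$, and $d^B_a=1$, which is a valley.

(2) Toggling a position $i$ of color $p$ applies $g\widehat r_ig^{-1}$ to the weight, where $g$ is an affine map with linear part $u_i$. This moves the weight by a multiple of $u_i(\beta_i)=\pm\alpha_p$. Hence $\mu(J^B)=\mu(J)+c\alpha_p$ for some $c$. Pairing with $\alpha_p^\vee$ and using Lemma~\ref{word}~(2), we get $2c=-2\sum_{a\in B}d_a$.

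(3) The two sets have the same elements after $i_b$. They also have the same $v_{i_b}$, since $b\notin B$. So they have the same $v_j$ for $j\ge i_b$, and the same $u_j$ for $i_b<j\le\infty$. These elements determine all colors, letters, and tail sums from $i_b$ on.
\end{proof}

\begin{example}\label{example}
In type $A_2$, put $\eta:=\alpha_1+\alpha_2$, and consider the $2\rho$-chain
\[(\beta_1,\dots,\beta_8)=(\alpha_2,\eta,\alpha_1,\eta,\alpha_2,\eta,\alpha_1,\eta)\,.\]
For $J=\{5,6\}$, the positions of color $2$ are $1,5,7$. The segments are $S_0=S_1=(1)$, $S_2=(s_2,s_1s_2)$, and $S_3=(s_1s_2)$. Proposition~\ref{flip} yields four admissible subsets:
\[\begin{array}{c|cccc}
J^B&\{5,6\}&\{1,6\}&\{5,6,7\}&\{1,6,7\}\\ \hline
\text{$2$-word}&{+}\,0\,{+}&{-}\,0\,{+}&{+}\,0\,{-}&{-}\,0\,{-}\\
\text{weight}&\alpha_2&0&0&-\alpha_2
\end{array}\]
\end{example}

\section{Bender-Knuth Involutions and the Character Formula}\label{sec:bk}

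In a word without valleys, every maximal run of nonzero letters has the form $(+)^x(-)^y$ with $x,y\ge0$. The \emph{Bender-Knuth involution} replaces each such run by $(+)^y(-)^x$. It creates no valley, and it negates the sum of the word.

Let $J\in\A$, and let $i=i_b$ be either $\infty$ or a position of color $p$ with letter $-$. Apply the Bender-Knuth involution to the prefix $d_1\cdots d_{b-1}$ of the $p$-word, and keep the remaining letters. The new word has no valley, because the prefix is not followed by a $+$. Let $\theta_{p,i}(J)$ be the admissible subset that Proposition~\ref{flip} attaches to this word. Parts (1) and (2) of that proposition, together with $h_{b-1}=\langle\mu(J),\alpha_p^\vee\rangle-\tau(i)$, give
\begin{equation}\label{theta}
\theta_{p,i}(\theta_{p,i}(J))=J\,,\qquad\mu(\theta_{p,i}(J))=\mu(J)-h_{b-1}\alpha_p=s_p(\mu(J))+\tau(i)\alpha_p\,.
\end{equation}

We can now prove Theorem~\ref{main}~(1), along with the Littlewood-Richardson rule \cite[Corollary~8.3]{LP2}.

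\begin{theorem}\label{character}
We have $\chi(\lambda)=\sum_{J\in\A}e^{\mu(J)}$. Moreover, for $\nu\in\Lambda^+$,
\[\chi(\nu)\,\chi(\lambda)=\sum_{J\in\A_\nu}\chi(\nu+\mu(J))\,,\]
where $\A_\nu$ is the set of $J\in\A$ with $\langle\nu,\alpha_p^\vee\rangle+\delta(J,p)\ge0$ for all $p$.
\end{theorem}

\begin{proof}
By (\ref{theta}) with $i=\infty$, the multiset of the weights $\mu(J)$ is stable under each $s_p$, and hence under $W$. So, with $\xi:=\nu+\rho$ and $G$ as in Lemma~\ref{finite}, we have
\begin{equation}\label{alternating}
\varDelta(\xi)\,G=\sum_{w\in W}\sum_{J\in\A}(-1)^{\ell(w)}e^{w(\xi)+\mu(J)}=\sum_{w\in W}\sum_{J\in\A}(-1)^{\ell(w)}e^{w(\xi+\mu(J))}\,.
\end{equation}
Each exponent occurs finitely often in the first double sum, by Lemma~\ref{finite}. The second double sum is a rearrangement of the first, so we may cancel its terms in pairs.

Call a position $i$ of color $p$ \emph{critical} for $J$ if $\tau(i)\le-\langle\xi,\alpha_p^\vee\rangle$. The subsets with no critical position of any color are exactly those in $\A_\nu$. For $J\notin\A_\nu$, let $i$ be the last critical position, and let $p$ be its color. By Lemma~\ref{word}~(3), the letter at $i$ is $-$, and $\tau(i)=-\langle\xi,\alpha_p^\vee\rangle$. Thus $J^*:=\theta_{p,i}(J)$ is defined, and (\ref{theta}) becomes
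\[\xi+\mu(J^*)=s_p(\xi+\mu(J))\,.\]
By Proposition~\ref{flip}~(3), the last critical position of $J^*$ is again $i$, with color $p$, so $J^{**}=J$. The involution $(w,J)\mapsto(ws_p,J^*)$ therefore cancels all terms with $J\notin\A_\nu$ in the last sum of (\ref{alternating}). What remains is
\[\varDelta(\nu+\rho)\,G=\sum_{J\in\A_\nu}\varDelta(\nu+\mu(J)+\rho)\,.\]
Here each $\nu+\mu(J)$ is dominant, since $\langle\mu(J),\alpha_p^\vee\rangle\ge\delta(J,p)$. Dividing by $\varDelta(\rho)$ gives $\chi(\nu)\,G=\sum_{J\in\A_\nu}\chi(\nu+\mu(J))$. By Lemma~\ref{word}~(4), we have $\A_0=\{\emptyset\}$, so the case $\nu=0$ reads $G=\chi(\lambda)$.
\end{proof}

\begin{remark}
Given $P\subseteq\{1,\dots,r\}$, one can run the same cancellation with $\nu=0$, using only the colors in $P$ and the subgroup of $W$ generated by the $s_p$ with $p\in P$. The surviving subsets are those with $\delta(J,p)=0$ for all $p\in P$. This is the branching rule \cite[Corollary~8.4]{LP2}.
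\end{remark}

\section{Root Operators and the Crystal Axioms}\label{sec:root}

We first recall the definition in \cite[Section~7]{LP2}. Fix $J\in\A$ and a color $p$. For $a\le n$, the \emph{level} of $i_a$ is defined there by the right-hand side of (\ref{level}), in which $\sigma_p(u_{i_a})=\sgn(\gamma_{i_a})$. The level of $i_{n+1}=\infty$ is $\langle\mu(J),\alpha_p^\vee\rangle$. Let $M$ be the largest level. If $M>0$, then $F_p$ toggles the first element of level $M$ in the list $i_1,\dots,i_{n+1}$, together with its predecessor. If $M>\langle\mu(J),\alpha_p^\vee\rangle$, then $E_p$ toggles the last element of level $M$, together with its successor.

By (\ref{level}) and Lemma~\ref{word}~(2), the level of $i_a$ is $h_{a-1}$. So $\varepsilon(J,p)=M$ and $\delta(J,p)=\langle\mu(J),\alpha_p^\vee\rangle-M$, in agreement with \cite[Section~8]{LP2}, and each root operator negates one letter:
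\begin{itemize}
\item if $\varepsilon(J,p)>0$, then $F_p(J)=J^{\{a\}}$, where $a$ is least with $h_a=M$;
\item if $\delta(J,p)<0$, then $E_p(J)=J^{\{b\}}$, where $b$ is greatest with $h_{b-1}=M$.
\end{itemize}
The following is Theorem~\ref{main}~(2).

\begin{theorem}
With these operators, $\A$ is a semiperfect crystal with maximum $\emptyset$.
\end{theorem}

\begin{proof}
We keep the notation $M$, $a$, $b$. Axiom (A1) holds because $h_0=\tau(\infty)=0$.

\emph{Axioms} (A2) \emph{and} (A3). Suppose that $\varepsilon(J,p)>0$. Then $d_a$ is a $+$ that is not followed by a $+$, so negating it creates no valley. By Proposition~\ref{flip}, the set $F_p(J)$ is admissible and has weight $\mu(J)-\alpha_p$. The partial sums with index at least $a$ drop by $2$, and the others do not change. So the new maximum is $M-1$, and it is last attained at the index $a-1$. This gives $\delta(F_p(J),p)=\delta(J,p)-1<0$ and $E_p(F_p(J))=J$.

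Suppose that $\delta(J,p)<0$. Then $d_b$ is a $-$ that is not preceded by a $-$, so $E_p(J)$ is admissible by Proposition~\ref{flip}. The partial sums with index at least $b$ rise by $2$. So the new maximum is $M+1>0$, and it is first attained at the index $b$. This gives $F_p(E_p(J))=J$.

\emph{Axiom} (A5). By Lemma~\ref{word}~(4), some $E_p$ applies to each $J\ne\emptyset$. Each application raises the height of the weight by $1$. By Lemma~\ref{finite}, we reach $\emptyset$ after finitely many steps.

\emph{Axiom} (A4). For $\delta(J,p)<0$, let $t(J,p):=i_b$ be the position of the letter negated by $E_p$. In the notation of Lemma~\ref{word}~(3), this is $t_k(J,p)$ with $k=\delta(J,p)$.

Let $q$ be a color and $k<0$. By (A2) and (A3), a subset $Y\succeq_qJ$ with $\delta(Y,q)=k$ exists if and only if $\delta(J,q)\le k$, that is, if and only if $t_k(J,q)$ is defined. We claim that then
\begin{equation}\label{time}
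t(Y,q)=t_k(J,q)\,.
\end{equation}
This is clear if $\delta(J,q)=k$, since then $Y=J$. If $\delta(J,q)<k$, then the position $t(J,q)$ has tail sum less than $k$, so it comes strictly before $t_k(J,q)$. Proposition~\ref{flip}~(3) gives $t_k(E_q(J),q)=t_k(J,q)$, and (\ref{time}) follows by induction on $k-\delta(J,q)$.

Now assume that $\delta(J,p)<0<\varepsilon(J,p)$. Then $a\le b-1$, so
\[t(F_p(J),p)=i_a<i_b=t(J,p)\,,\]
which is condition (a). By (\ref{time}), condition (b) says that, for $t\ge i_b$, we have $t_k(J,q)=t$ if and only if $t_k(F_p(J),q)=t$. Each of these statements involves only the colors and tail sums at positions $i\ge t$. By Proposition~\ref{flip}~(3), these are the same for $J$ and for $F_p(J)=J^{\{a\}}$.
\end{proof}

\begin{remark}
The Bender-Knuth involutions need not preserve the $\alpha_p$-strings of the crystal. In Example~\ref{example}, the involution $\theta_{2,\infty}$ exchanges $\{1,6\}$, which forms a string by itself, with the middle element of the string $\{5,6\}\to\{5,6,7\}\to\{1,6,7\}$. In this they differ from the involutions of \cite{Li2,St1}, which are powers of root operators.
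\end{remark}

\end{document}
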